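\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GW}{\mathbb{G}W}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cyc}{\mathsf{Z}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Ac}{\operatorname{Ac}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\quis}{\operatorname{quis}}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the Mayer-Vietoris principle]{A short proof of the
Mayer-Vietoris principle for Grothendieck-Witt groups of schemes}
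\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schlichting's localization, excision and
Mayer-Vietoris theorems for the Grothendieck-Witt groups of schemes with an
ample family of line bundles. Singularities are allowed, and $2$ need not be
invertible. From hermitian $K$-theory we use only additivity and cofinality
for exact categories. In particular, we deduce the hermitian fibration theorem
for categories of complexes from additivity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Knebusch's group $GW_0(X)$ of symmetric bilinear spaces over a scheme $X$
\cite{Kne} is one member of a family of groups $GW_i(X)$, $i\in\Z$. For
$i\geq 0$ they are the homotopy groups of a space attached to the vector
bundles on $X$ \cite{S1}. For $i<0$ they are defined by means of Karoubi's
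suspension \cite{S2}. This article gives a new proof of the following theorem
of Schlichting \cite[Theorem 1.1]{S2}.

\subsection{Theorem}\label{thm:MV}
{\it Let $X$ be a scheme with an ample family of line bundles, and let $U$ and
$V$ be quasi-compact open subschemes with $X=U\cup V$. There is an exact
sequence, for $i\in\Z$,
$$\cdots\to GW_i(X)\to GW_i(U)\oplus GW_i(V)\to GW_i(U\cap V)\to
GW_{i-1}(X)\to\cdots$$}

We work in the full generality of \cite[\S10]{S2}. Thus, let $X$ be as above,
$\A_X$ a quasi-coherent $O_X$-algebra with involution, $L$ a line bundle, $n$
an integer, and $Z\subset X$ a closed subset with quasi-compact complement.
These data determine a spectrum $\GW^n(\A_X\on Z,L)$, see \ref{dfn:schemes} and
\ref{dfn:spectrum}. Theorem \ref{thm:MV}, and its general form in corollary
\ref{cor:MV}, follow from two statements about this spectrum.

\subsection{Theorem \rm (Localization)}\label{thm:Loc}
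{\it With $U=X-Z$, there is a homotopy fibration of spectra
$$\GW^n(\A_X\on Z,L)\to\GW^n(\A_X,L)\to\GW^n(\A_U,L).$$}

\subsection{Theorem \rm (Zariski excision)}\label{thm:Exc}
{\it If $V\subset X$ is a quasi-compact open subscheme containing $Z$, then
restriction $\GW^n(\A_X\on Z,L)\to\GW^n(\A_V\on Z,L)$ is an equivalence.}
\medskip

The $K$-theory versions of these theorems are due to Thomason \cite{TT}, and
the proof in \cite{S2} follows his plan. It has two difficult ingredients. The
first is a hermitian version of Waldhausen's fibration theorem. It is obtained
from the cone categories of \cite[\S9]{S1}, which in turn depend on the
localization theorem for filtering subcategories. The second is the extension
of complexes, maps and forms from an open subscheme to $X$. This requires
unbounded derived categories, Neeman's theorem on compact objects, and an
approximation theorem based on truncated Koszul complexes.

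More recently, Calm\`es, Harpaz and Nardin \cite[Corollary 4.4.2]{CHN} proved
Nisnevich descent, on all quasi-compact quasi-separated schemes, for the
Grothendieck-Witt theory of Poincar\'e $\infty$-categories. This goes further
than we do. It uses the foundations of \cite{CDH} and again Thomason's theorem
on perfect complexes. To recover theorem \ref{thm:MV} from it, one also needs a
comparison with the classical groups which does not presuppose descent, as in
\cite{S3}, \cite{MS}.

We use none of this machinery. It is replaced by two observations.

First, the fibration theorem compares forms $N\to N^\sharp$ which are weak
equivalences with forms which are isomorphisms. Diagrams $N\to E\to N^\sharp$
with a strictly non-singular middle term are easy to handle, because evaluation
at $E$ preserves the duality. The same holds for diagrams with several middle
terms side by side. These make up the \v{C}ech nerve of the functor which
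forgets $E$. Realizing this nerve proves the fibration theorem from additivity
(\S\ref{sec:fib}).

Second, one need only localize to {\em affine} open subsets $X_s$ cut out by a
section of a line bundle, provided one allows arbitrary supports. There it is
enough to clear powers of $s$. An induction on the support gives localization
in general, and excision in degrees $\geq1$ (\S\ref{sec:loc}). Suspension then
carries excision to all degrees (\S\ref{sec:neg}). No complex is ever extended
from a non-affine open subset.

\subsection*{Prerequisites}
Apart from the basic definitions, we use two theorems of \cite{S1}. They are
stated in \ref{thm:add} and \ref{thm:cof}, and both are inputs to \cite{S2} as
well. We also use Quillen's Theorem A and additivity theorem \cite{Qui},
standard facts on simplicial spaces, and the elementary facts on schemes listed
in \ref{dfn:schemes}. No result of \cite{S2} is assumed.

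\subsection*{Sources}
The definitions are those of \cite{S2}. So are the ideas of several auxiliary
steps, which we prove again: lemmas \ref{lem:simp} and \ref{lem:frac}, the last
paragraph of \S\ref{sec:frac}, the first half of the proof of proposition
\ref{prop:GW}, and the outline of \S\ref{sec:neg}, whose rings and swindle are
Karoubi's \cite{Kar}. Lemma \ref{lem:res} is also in \cite{S2}, and its proof
here is Waldhausen's \cite[1.6.7]{Wal}. Lemma \ref{lem:surg} is a strict form
of Ranicki's algebraic surgery \cite{Ran}. The push-out in lemma \ref{lem:rect}
appears in the proof of additivity, see \cite{S3}. \v{C}ech nerves are used as
in \cite{Seg}, and the use of Koszul complexes in lemma \ref{lem:aff} is
familiar from \cite{BN}.

\section{The Grothendieck-Witt space}

In this section we fix notation and state the two results that we import.

\subsection{Forms}\label{dfn:forms}
Let $\E$ be a small exact category with an exact duality $\sharp$. The double
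dual identification $1\to\sharp\sharp$ is always an isomorphism, and we
suppress it. A {\em form} is an object $X$ with a map
$\ffi=\ffi^\sharp:X\to X^\sharp$. A map of forms $f:(X,\ffi)\to(Y,\psi)$
satisfies $\ffi=f^\sharp\psi f$. A {\em space} is a form with $\ffi$
invertible. We write $\bar X$ for $(X,-\ffi)$, and $H(N)$ for the hyperbolic
space on $N\oplus N^\sharp$.

A {\em sublagrangian} of a space $X$ is an inflation $N\rightarrowtail X$ on
which the form vanishes, such that $N\to N^\perp=\ker(X\to N^\sharp)$ is an
inflation. Its {\em reduction} $Y=N^\perp/N$ is a space, and $N$ is a
{\em Lagrangian} if $Y=0$. In any case, $N^\perp$ is a Lagrangian of
$X\perp\bar Y$.

The exact functors $\E\to\E'$ form an exact category with duality
$F^\sharp=\sharp F\sharp$. A {\em form functor} is a space in this category.

\subsection{Definition}\label{dfn:GW}
Let $w$ be a class of maps in $\E$, called weak equivalences, which contains
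the isomorphisms and is closed under composition, extensions and $\sharp$. A
{\em weak space} is a form with $\ffi\in w$. The weak spaces, and the maps of
forms which lie in $w$, make up a category $(w\E)_h$.

Let $S_m\E$ be Waldhausen's category of filtered objects
$0=X_0\rightarrowtail\dots\rightarrowtail X_m$ with chosen subquotients. It has
the duality $(X^\sharp)_j=(X_m/X_{m-j})^\sharp$, which is simplicial on the
edgewise subdivision $S^e_m\E=S_{2m+1}\E$. The {\em Grothendieck-Witt space}
$GW(\E,w)$ is the homotopy fibre of the forgetful map
$$|(wS^e_\bullet\E)_h|\to|wS^e_\bullet\E|\stackrel{\sim}{\to}|wS_\bullet\E|.$$
If $w$ is the class $i$ of isomorphisms, we write $GW(\E)$, and we put
$W_m(\E)=(iS^e_m\E)_h$. An object of the groupoid $W_m(\E)$ is a space with a
flag of sublagrangians $0=X_0\subset\dots\subset X_m$. Its vertices are the
spaces $X_j^\perp/X_j$. Such an object amounts to a string of $m$ arrows in the
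hermitian $Q$-construction. Hence, exactly as in \cite[1.9]{Wal}, $GW(\E)$ is
the space defined in \cite[\S4]{S1}.

\subsection{Embeddings}\label{dfn:emb}
Orthogonal sum makes the above spaces into group-like $E_\infty$-spaces. Indeed,
$\pi_0|W_\bullet(\E)|$ is the Witt group, and the proof of lemma \ref{lem:simp}
reduces general $w$ to this case. We regard them as connective spectra, and
write $B/A$ for the cofibre of a map $A\to B$. Since $|wS_\bullet\E|$ is
connected, the fibre defining $GW$ is also the fibre in spectra. In particular,
it commutes with realization.

Call a map of connective spectra an {\em embedding} if it is injective on
$\pi_0$ and bijective on $\pi_i$ for $i\geq1$. Equivalently, its cofibre has
homotopy in degree $0$ only. If $g$ is an embedding, then $f$ is one if and
only if $gf$ is. A sequence $A\to B\to C$ with a null-homotopy is a homotopy
fibration {\em of spaces} if and only if $B/A\to C$ is an embedding. Our
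null-homotopies always come from an evident commutative square with a
contractible corner.

\subsection{Theorem \rm (Additivity, {\cite[\S7]{S1}})}\label{thm:add}
{\it If $N$ is a sublagrangian of a form functor $F:\E\to\E'$, then $F$ and
$N^\perp/N\perp H(N)$ induce homotopic maps $GW(\E)\to GW(\E')$.}
\medskip

The map induced by $H(N)$ is the composition
$GW(\E)\to K(\E)\stackrel{N}{\to}K(\E')\to GW(\E')$ with the forgetful and
hyperbolic maps. It is therefore additive on exact sequences of functors $N$.

\subsection{Theorem \rm (Cofinality, {\cite[\S5]{S1}})}\label{thm:cof}
{\it Let $\E\subset\E'$ be a full subcategory closed under extensions and
duality. Assume it is cofinal, that is, every object of $\E'$ is a direct
summand of an object of $\E$. Then $GW(\E)\to GW(\E')$ is an embedding. Its
cokernel on $\pi_0$ is the monoid of isometry classes of spaces in $\E'$ modulo
the submonoid of those in $\E$.}
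\medskip

Let $P$ be a finite poset with duality, that is, with an order reversing
involution. We write $\E^P$ for the exact category with duality of diagrams
$P\to\E$ {\em all of whose maps are weak equivalences}. Let
$\underline k=\{k'<\dots<0'<0<\dots<k\}$.

\subsection{Lemma}\label{lem:simp}
{\it There is a natural equivalence
$|k\mapsto GW(\E^{\underline k})|\simeq GW(\E,w)$. On constant diagrams it is
the canonical map $GW(\E)\to GW(\E,w)$.}

\begin{proof}
For a small category $\X$ we have $|\X|\simeq|k\mapsto i\Fun([k]^{op},\X)|$.
Indeed, read in the other direction, the bisimplicial nerve is that of a
simplicial category all of whose terms are equivalent to $\X$. Restriction to
the lower half of $\underline k$ gives compatible functors
$$W_m(\E^{\underline k})\to i\Fun([k]^{op},(wS^e_m\E)_h),\qquad
iS_m(\E^{\underline k})\to i\Fun([k]^{op},wS_m\E).$$
The first is an equivalence of groupoids: a string $X_k\to\dots\to X_0$ of weak
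spaces is completed by $X_0\to X_0^\sharp\to\dots\to X_k^\sharp$. As $k$
varies, the second is the canonical map from an edgewise subdivision, hence an
equivalence on realizations. Now realize and take homotopy fibres.
\end{proof}

\section{Change of weak equivalences}\label{sec:fib}

The goal of this section is theorem \ref{thm:fib}, the fibration theorem
\cite[Theorem 4.2]{S2} for categories of complexes.

\subsection{Pairs}
Let $\E$ be an exact category with duality $*$, and let $n\in\Z$. The category
$\Ch^b\E$ of bounded complexes has the degree-wise exact structure and the
duality $(E^\sharp)^j=(E^{-j-n})^*$, with the usual signs. A {\em category of
complexes} is a full additive subcategory $\C\subset\Ch^b\E$ closed under
extensions, shifts and $\sharp$. It is closed under cones. We write $CX$ for
the cone of $1_X$.

A {\em pair} $(\C,\T)$ consists of categories of complexes $\T\subset\C$ such
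that $\T$ is closed under direct summands in $\C$ and contains $CX$ for all
$X\in\C$. Then $\T$ is closed under homotopy equivalences in $\C$. The weak
equivalences $w$ of the pair are the maps with cone in $\T$. They satisfy the
conditions in \ref{dfn:GW} and the two out of three property. We put
$$GW(\C/\T)=GW(\C,w),\qquad R(\C,\T)=GW(\C)/GW(\T).$$
The space $GW(\T/\T)$ is contractible, because $0$ is initial in all categories
which enter its definition. So there is a natural map $R(\C,\T)\to GW(\C/\T)$.

With $(\C,\T)$, also $(S_m\C,S_m\T)$ and $(\C^P,\T^P)$ are pairs, and
$S_m(\C^P)=(S_m\C)^P$. We abbreviate $M\C=\C^{\underline 0}$. Its objects are
the weak equivalences of $\C$, and a space in $M\C$ amounts to a weak space in
$\C$. Call a weak space {\em rectifiable} if it admits a weak equivalence of
forms to a space.

\subsection{Theorem \rm (Change of weak equivalences)}\label{thm:fib}
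{\it For pairs $(\C,\T')$ and $(\C,\T)$ with $\T'\subset\T$, there is a
homotopy fibration of spaces
$$GW(\T/\T')\to GW(\C/\T')\to GW(\C/\T).$$}

The theorem is a formal consequence of the next proposition.

\subsection{Proposition}\label{prop:key}
{\it Let $(\C,\T)$ be a pair.
\begin{itemize}
\item[(a)] The natural map $R(M\C,M\T)\to GW(\C/\T)$ given by lemma
\ref{lem:simp} is an equivalence.
\item[(b)] The map $R(\C,\T)\to GW(\C/\T)$ is an embedding. It is an
equivalence if every weak space in $\C$ is rectifiable.
\end{itemize}}

We prepare the proof with four lemmas.

\subsection{Lemma}\label{lem:reladd}
{\it Let $(\C,\T)$ and $(\D,\U)$ be pairs, and let $N$ be a sublagrangian of a
form functor $F:\C\to\D$. Assume that $N$ and $N^\perp/N$ send $\T$ to $\U$.
Then $F=N^\perp/N+H(N)$ as maps $\pi_*R(\C,\T)\to\pi_*R(\D,\U)$.}

\begin{proof}
Let $e$ be the form endofunctor of $S_3\D$ which replaces a filtered object by
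the direct sum of its three graded pieces. By theorem \ref{thm:add}, applied to
the identity functor, $e$ is homotopic to the identity on $GW(S_3\D)$ and on
$GW(S_3\U)$. So it acts invertibly on $\pi_*R(S_3\D,S_3\U)$. As $ee\cong e$, it
acts as the identity. Compose with $(N\subset N^\perp\subset F):\C\to S_3\D$
and with the functor $S_3\D\to\D$ which forgets the filtration.
\end{proof}

\subsection{Lemma \rm (Surgery)}\label{lem:surg}
{\it Let $X\perp N\to E$ and $N\to E'$ be weak equivalences of forms, where $E$
and $E'$ are spaces. Then $N$ is a sublagrangian of $E\perp\bar E'\perp H(CN)$,
and there is a weak equivalence of forms $X\to N^\perp/N$. In particular, if
$X\perp N$ and $N$ are rectifiable, then so is $X$.}

\begin{proof}
Map $N$ to $E\oplus E'$ by the given maps, to $CN$ by the inclusion, and to
$(CN)^\sharp$ by zero. This map is degree-wise split injective. The form
vanishes on $N$, since the contributions of $E$ and $\bar E'$ cancel. Dividing
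by $N$ turns $E\oplus E'\oplus CN$ into the cone of $N\to E\oplus E'$. Dually,
passing to $N^\perp$ takes a homotopy fibre over $N^\sharp$. Thus $N$ is a
sublagrangian, and $N^\perp/N$ is the total complex of
$N\to E\oplus E'\to N^\sharp$.

The image of $X$ in $E$ is orthogonal to $N$, so we get a map of forms
$X\to N^\perp/N$. Its cone is the total complex of
$$X\oplus N\to E\oplus E'\to N^\sharp.$$
This has the subcomplex $E'\to N^\sharp$ with quotient $X\oplus N\to E$. Both
maps are weak equivalences, so the cone lies in $\T$.
\end{proof}

\subsection{Lemma}\label{lem:htpy}
{\it Let $P$ and $Q$ be finite posets with duality, each with a least element.
Any two duality preserving maps of posets $u,v:Q\to P$ induce the same map
$\pi_*R(\C^P,\T^P)\to\pi_*R(\C^Q,\T^Q)$. If there is also a duality preserving
map $P\to Q$, the induced map is an isomorphism.}

\begin{proof}
Let $0$ be the least element of $P$, and $1$ its dual. Let $N:\C^P\to\C^Q$ send
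$E$ to the constant diagram $E_0$. The map $E_0\to E_1$ is a form on the
functor $N$, and the natural maps $N\to u^*$ and $N\to v^*$ are object-wise
weak equivalences of forms. The construction in lemma \ref{lem:surg} is
natural, so it applies to these functors, with $X=0$. It makes $N$ a
sublagrangian of $u^*\perp\overline{v^*}\perp H(CN)$ whose reduction takes
values in $\T^Q$. A form functor with values in $\T^Q$, such as this reduction
or $H(CN)$, induces a map which factors through $R(\T^Q,\T^Q)=0$. So lemma
\ref{lem:reladd} gives $u^*+\overline{v^*}=H(N)$. Likewise
$v^*+\overline{v^*}=H(N)$, and therefore $u^*=v^*$. For the last claim, compare
the two compositions with the identities.
\end{proof}

\subsection{Lemma}\label{lem:rect}
{\it Let $X$ be a space in $M\C$, and let $Y$ be the reduction of a
sublagrangian of $X$. Then $X$ is rectifiable if and only if $Y$ is.}

\begin{proof}
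The space $X\perp\bar Y$ has a Lagrangian. By lemma \ref{lem:surg}, it suffices
to show that a weak space $(X,\ffi)$ with a Lagrangian in $M\C$ is rectifiable.
The Lagrangian gives a conflation
$A\stackrel{j}{\rightarrowtail}X\stackrel{q}{\twoheadrightarrow}B$ and a weak
equivalence $\lambda:A\to B^\sharp$ with $\ffi j=q^\sharp\lambda$. The form
$\left(\begin{smallmatrix}\ffi&q^\sharp\\ q&0\end{smallmatrix}\right)$ on
$X\oplus B^\sharp$ annihilates $(j,-\lambda):A\rightarrowtail X\oplus B^\sharp$,
so it descends to the cokernel $E$. It maps the conflation
$B^\sharp\rightarrowtail E\twoheadrightarrow B$ to its dual by the identity on
both ends. Hence $E$ is a space. The map of forms $X\to E$ is an extension of
$1_B$ by $\lambda$, so it is a weak equivalence.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:key}]
(a) Lemma \ref{lem:simp} and $GW(\T/\T)\simeq0$ give
$GW(\C/\T)\simeq|k\mapsto R(\C^{\underline k},\T^{\underline k})|$. All
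simplicial operators on the right are equivalences, by lemma \ref{lem:htpy}.

(b) Let $P_k$ be the poset obtained from $\underline 0$ by inserting $k+1$
pairwise incomparable self-dual elements between $0'$ and $0$:
$$P_k=\{\,0'<x_0,\dots,x_k<0\,\},\qquad k\geq0.$$
Then $k\mapsto\C^{P_k}$ is the \v{C}ech nerve of the restriction functor
$\C^{P_0}\to M\C$. There are duality preserving maps in both directions between
$P_k$ and a point. So, by lemma \ref{lem:htpy}, constant diagrams give the
equivalence in
$$R(\C,\T)\stackrel{\sim}{\longrightarrow}|k\mapsto R(\C^{P_k},\T^{P_k})|
\longrightarrow R(M\C,M\T).$$
We claim that
\begin{equation}\label{eq:cech}
|k\mapsto GW(\C^{P_k})|\to GW(M\C)
\end{equation}
is an embedding, and an equivalence if all weak spaces are rectifiable. The
latter condition holds for the pair $(\T,\T)$: map $(X,\ffi)$ to
$X\oplus X^\sharp$ with the form
$\left(\begin{smallmatrix}\ffi&1\\1&0\end{smallmatrix}\right)$. In view of (a),
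the claim therefore implies (b).

The \v{C}ech nerve of a map of sets is homotopy equivalent to the image of the
map. Applying this degree-wise to nerves, we see the following. If a functor of
groupoids has the lifting property for isomorphisms, then its \v{C}ech nerve
realizes to the union of the components in its image. The functors
$$iS_m(\C^{P_0})\to iS_m(M\C),\qquad W_m(\C^{P_0})\to W_m(M\C)$$
have this property. The first is surjective, since $X\to Y$ lifts to $X=X\to
Y$. The image $W'_m$ of the second consists of the rectifiable weak spaces of
the pair $(S^e_m\C,S^e_m\T)$. Hence (\ref{eq:cech}) has the same cofibre as
$|W'_\bullet|\to|W_\bullet(M\C)|$.

Let $X=(X_0\subset\dots\subset X_{2m+1})$ be an object of $W_m(M\C)$, and let
$Y=X_{m+1}/X_m$ be its innermost vertex. The filtered object
$(X_{\min(j,m)})_j$ is a sublagrangian of $X$ whose reduction is the degenerate
$m$-simplex on $Y$. By lemma \ref{lem:rect}, we have $X\in W'_m$ if and only if
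$Y\in W'_0$. Every vertex $X_j^\perp/X_j$ has the sublagrangian $X_m/X_j$ with
reduction $Y$, so it lies in $W'_0$ if and only if $Y$ does. Thus a simplex
belongs to $W'_\bullet$ as soon as one of its vertices does. It follows that
$|W'_\bullet|$ is a union of components of $|W_\bullet(M\C)|$, and that it is
everything if all vertices are rectifiable. This proves the claim.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:fib}]
Let $M'\C\subset M\C$ and $M'\T\subset M\T$ consist of the maps with cone in
$\T'$. By \ref{prop:key} (a), the map $GW(\C/\T')/GW(\T/\T')\to GW(\C/\T)$ is
the left vertical map in
$$\begin{array}{ccc}
R(M'\C,M'\T)&\longrightarrow&GW(M'\C/M'\T)\\
\downarrow&&\downarrow\\
R(M\C,M\T)&\longrightarrow&GW(M\C/M\T).
\end{array}$$
The horizontal maps are embeddings, by \ref{prop:key} (b). Constant diagrams
identify both spaces on the right with $GW(\C/\T)$. Indeed, on the categories
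$wS_m$ and $(wS^e_m)_h$ the constant diagram functor has the right adjoint
$(X\to Y)\mapsto X$, where $X$ carries the restricted form. So the left
vertical map is an embedding.
\end{proof}

\section{Fractions and cofinality}\label{sec:frac}

In this section we give a criterion for a functor to induce an embedding. It
will be applied twice, in \S\ref{sec:loc} and in \S\ref{sec:neg}.

Given a functor $F$, call a map $t$ a {\em denominator} if $Ft$ is invertible.
We say that $F$ {\em has fractions} if
\begin{itemize}
\item[(F1)] every map $FP\to FQ$ equals $Fg\circ(Ft)^{-1}$ for a denominator
$t:P'\to P$ and a map $g:P'\to Q$, and
\item[(F2)] parallel maps with $Fg=Fg'$ satisfy $gt=g't$ for some denominator
$t$.
\end{itemize}

\subsection{Proposition}\label{prop:frac}
{\it Let $(\C,\T)$ and $(\D,\U)$ be pairs with degree-wise split exact
structures. Let $F:\C\to\D$ be a form functor, induced degree-wise by an
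additive functor, such that $\T=F^{-1}\U$. Assume that $S_m\C\to S_m\D$ has
fractions for all $m$, and that every object of $\D$ is a direct summand of
some $FP$. Then $GW(\C/\T)\to GW(\D/\U)$ is an embedding.}

\subsection{Lemma}\label{lem:frac}
{\it An essentially surjective functor $F:\X\to\Y$ which has fractions is a
homotopy equivalence.}

\begin{proof}
For $y\in\Y$, let $\X_y\subset(y\downarrow F)$ be the full subcategory of
isomorphisms $y\cong Fx$. The categories $\X_y$ and $(\X_y\downarrow z)$, for
$z\in(y\downarrow F)$, are non-empty and cofiltered by the hypotheses. So they
are contractible. Apply Theorem A first to $\X_y\subset(y\downarrow F)$ and
then to $F$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:frac}]
Let $\B\subset\D$ be the full subcategory of objects isomorphic to some $FP$.
An extension of $FQ$ by $FP$ is the cone of a map $FQ[-1]\to FP$. By (F1), this
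map comes from $\C$ after changing $Q$ by a denominator, with $P$ unchanged. So
$\B$ is a category of complexes, and $S_m\C\to S_m\B$ is essentially surjective
by induction on $m$. Since $F$ detects weak equivalences, lemma \ref{lem:frac}
applies to $wS_m\C\to wS_m\B$.

It also applies to $(wS_m\C)_h\to(wS_m\B)_h$. To lift a form $\psi$ on $FP$,
write $\psi=Fg\circ(Ft)^{-1}$ and put $b=t^\sharp g$. Then $Fb=F(b^\sharp)$, so
$bu=b^\sharp u$ for a denominator $u$. The form $u^\sharp bu$ lifts $\psi$ up
to isometry. Next, if $Fg\circ(Ft)^{-1}$ is a map of forms
$F(P,\ffi)\to F(Q,\psi)$, then $t^\sharp\ffi t$ and $g^\sharp\psi g$ agree
after restriction along a further denominator. This gives (F1). Condition (F2)
is inherited, because forms restrict along denominators. We conclude that
$GW(\C/\T)\simeq GW(\B/\U_0)$, where $\U_0=\B\cap\U$.

For $X\in\D$, choose $X'$ with $X\oplus X'\in\B$. The cone of the endomorphism
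$0\oplus1$ of $X\oplus X'$ is $X\oplus X[1]\oplus CX'$, and it lies in $\B$. So
a weak equivalence $f:X\to Y$ is a summand of the object
$f\oplus f[1]\oplus(0:CX'\to CY')$ of $M\B$. This object lies in $M\U_0$ if
$X,Y\in\U$. Thus theorem \ref{thm:cof} applies to $M\B\subset M\D$ and to
$M\U_0\subset M\U$. By \ref{prop:key} (a), it remains to show that
$$GW_0(M\U)/GW_0(M\U_0)\to GW_0(M\D)/GW_0(M\B)$$
is injective.

An element of the kernel is given by a space $(N_0\to N_1)$ in $M\U$ whose sum
with some space $(Y_0\to Y_1)$ in $M\B$ lies in $M\B$. Put $Y=Y_0\oplus Y_1$.
Then $N_j\oplus CY$ is an extension of $Y[1]$ by $N_j\oplus Y$, so it lies in
$\B$, hence in $\U_0$. Adding the space $H(1_{CY})$ of $M\U_0$ therefore moves
$(N_0\to N_1)$ into $M\U_0$, and the element is zero.
\end{proof}

\section{Higher Grothendieck-Witt groups of schemes}

In this section we recall the Grothendieck-Witt spaces with supports. We check
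that they do not depend on the choice of exact structure, and that for $n=0$
and $Z=X$ they agree with those of vector bundles.

\subsection{Notation}\label{dfn:schemes}
From now on, $X$ has an ample family of line bundles, open subsets are
quasi-compact, and closed subsets have quasi-compact complement. Such a scheme
is quasi-compact and quasi-separated. The affine non-vanishing loci $X_s$ of
sections $s$ of line bundles form a basis of its topology, and its open
subschemes again have ample families \cite[2.1]{TT}. For a section $s$ of a
line bundle $L_0$ and a quasi-coherent sheaf $G$, multiplication by $s$ gives
\begin{equation}\label{eq:EGA}
H^0(X_s,G)=\operatorname{colim}_k H^0(X,G\otimes L_0^k),
\end{equation}
see \cite[9.3.1]{EGA}, \cite[5.4.1]{TT}.

Let $\A=\A_X$, $L$ and $n$ be as in the introduction. A {\em vector bundle}
over $\A$ is a quasi-coherent left $\A$-module which is finitely generated
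projective on each affine open subset. Vector bundles form an exact category
$\Vect(\A)$ with the duality $\mathcal{H}om_\A(-,\A\otimes L)$, where left and
right modules are identified by the involution. Changing the sign of the double
dual identification gives skew-symmetric forms, and affects nothing below. A
bounded acyclic complex of vector bundles is contractible on each affine open
subset.

Call a full additive subcategory $\V\subset\Vect(\A)$ {\em ample} if it
contains $\A$ and is closed under the duality and under tensor product with
line bundles. Let $\C_Z(\V)$ be the category of bounded complexes in $\V$ which
are acyclic on $X-Z$, with the degree-wise split exact structure and the
duality shifted by $n$. For $U\subset X$ open, abbreviate
$\C_Z(U)=\C_{Z\cap U}(\Vect(\A_U))$. We set
$$GW^n(\A_U\on Z,L)=GW(\C_Z(U)/\C_\emptyset(U))=GW(\C_Z(U),\quis).$$
We omit $Z$ when $Z=X$. As $n$ and $L$ are fixed, we usually omit them too.

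In \cite{S2}, all degree-wise exact sequences are conflations. This yields the
same space, by the case of the next lemma in which $\C$ and $\D$ have the same
objects.

\subsection{Lemma \rm (Resolution)}\label{lem:res}
{\it Let $\D$ be a category of complexes of vector bundles, with either of the
two exact structures. Let $\C\subset\D$ be a full subcategory closed under
cones, shifts and duality, with the degree-wise split structure. If every
object of $\D$ receives a quasi-isomorphism from an object of $\C$, then
$GW(\C,\quis)\to GW(\D,\quis)$ is an equivalence.}

\begin{proof}
Let $f:P\to E$ be a map with $P\in\C$ and $E\in\D$. Choose a quasi-isomorphism
from $Q\in\C$ to the cone of $f$, and let $P'$ be the cone of $Q[-1]\to P$.
Then $f$ factors as a degree-wise split inflation $P\to P'$ in $\C$ followed by
a quasi-isomorphism $P'\to E$. Applying this to the steps of a filtration in
turn, we see that every object of $S_m\D$ receives a quasi-isomorphism from an
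object of $S_m\C$. So the same factorization exists for $S_m\C\subset S_m\D$.

For $E\in S_m\D$, let $\X$ be the category of quasi-isomorphisms $P\to E$ with
$P\in S_m\C$. It is the comma category of $wS_m\C\to wS_m\D$ over $E$. Since a
form on $E$ determines one on $P$, it is also the comma category of
$(wS_m\C)_h\to(wS_m\D)_h$ over any $(E,\ffi)$. By Theorem A, we have to show
that $\X$ is contractible. It is non-empty, so it suffices to contract every
functor $j\mapsto P_j$ from a finite poset $J$ to $\X$ \cite[Lemma 14]{S0}.

Let $h(J)=\bigoplus_{j_0<\dots<j_k}P_{j_0}[k]$, with the bar differential, be
the homotopy colimit. It is an iterated cone, so it lies in $S_m\C$. Factor
$h(J)\to E$ through an object $P'$ of $\X$. The augmentations
$h(J_{\leq j})\to P_j$ are homotopy equivalences. Hence
$P_j\leftarrow h(J_{\leq j})\to P'$ are natural transformations in $\X$, and
they connect our functor to a constant one.
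\end{proof}

\subsection{Proposition}\label{prop:GW}
{\it The inclusion in degree $0$ induces an equivalence
$GW(\Vect(\A))\simeq GW^0(\A,L)$.}

\begin{proof}
Put $\E=\Vect(\A)$. Let $\Ac\subset\Ch=\Ch^b\E$ be the acyclic complexes, and
let all degree-wise exact sequences be conflations. Let $\Ac_r\subset\Ch_r$ be
the complexes in degrees $[-r,r]$, and write $\cyc^j$ for cycles. The identity
of $\Ch_r$ has the sublagrangian $E^{>0}$ with reduction $E^0$, and $E^{>0}$ is
filtered with quotients $E^j[-j]$. The identity of $\Ac_r$ has the Lagrangian
$\dots\to E^{-1}\to\cyc^0$. Its dual $\cyc^1\to E^1\to\cdots$ is filtered with
quotients $\cyc^j=\cyc^j$ in degrees $j-1$ and $j$. By additivity, the maps
$$(E^0,\dots,E^r):GW(\Ch_r)\to GW(\E)\times K(\E)^r,\qquad
(\cyc^1,\dots,\cyc^r):GW(\Ac_r)\to K(\E)^r$$
are equivalences. Their inverses are given on the factors $K(\E)$ by the
hyperbolic spaces on these quotients. On $\Ac_r$ we have
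$E^j=\cyc^j+\cyc^{j+1}$ in $K$-theory, and $\cyc^{r+1}=0$. This substitution is
unitriangular, so $GW(\E)\times GW(\Ac_r)\to GW(\Ch_r)$ is an equivalence. In
the colimit over $r$ we get $GW(\E)\simeq R(\Ch,\Ac)$.

By \ref{prop:key} (b), it remains to rectify weak spaces. Let $g:A\to B$ be a
quasi-isomorphism. The image $E^0$ of
$$A^0\oplus B^{-1}\to A^1\oplus B^0,\qquad(a,b)\mapsto(da,ga+db),$$
is a bundle of cycles in the acyclic cone of $g$. The map $g$ factors through
$$E=(\dots\to B^{-2}\to B^{-1}\to E^0\to A^1\to A^2\to\cdots).$$
Up to a contractible quotient, the cone of $E\to B$ is the exact complex
$0\to E^0\to A^1\oplus B^0\to A^2\oplus B^1\to\cdots$. So $A\to E\to B$ are
quasi-isomorphisms. This factorization is determined up to unique isomorphism
by four conditions: $A\to E$ is invertible in positive degrees, $E\to B$ is
invertible in negative degrees, $A^0\oplus E^{-1}\to E^0$ is a deflation, and
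$E^0\to E^1\oplus B^0$ is an inflation. This list is self-dual. So if
$g:A\to A^\sharp$ is a weak space, there is a unique isomorphism
$E\to E^\sharp$ from the factorization to its dual. It is symmetric by
uniqueness, and it restricts to $g$ on $A$.
\end{proof}

\section{Localization and Zariski excision in positive degrees}\label{sec:loc}

The next theorem contains localization for Grothendieck-Witt spaces, excision
in positive degrees, and independence of the ample subcategory in positive
degrees. It is by stating them together that we can argue by induction.

\subsection{Theorem}\label{thm:emb}
{\it Let $\V\subset\Vect(\A)$ be ample, $Z\subset X$ closed and $U\subset X$
open. Then restriction is an embedding
$$GW(\C_Z(\V)/\C_{Z-U}(\V))\to GW(\A_U\on Z).$$}

\subsection{Lemma}\label{lem:aff}
{\it The theorem holds if $U=X_s$ is affine, where $s$ is a section of a line
bundle $L_0$.}

\begin{proof}
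We apply proposition \ref{prop:frac} to $\C_Z(\V)\to\C_Z(U)$. For
$P,Q\in S_m\C_Z(\V)$, the sheaf of morphisms from $P$ to $Q$ is quasi-coherent.
So (\ref{eq:EGA}) gives (F1) and (F2), with denominators
$s^k:P\otimes L_0^{-k}\to P$.

Let $N\in\C_Z(U)$. Adding a complex with zero differential, we make it a
summand of a bounded complex $(N',d)$ of free $\A_U$-modules, of ranks $r_j$.
By (\ref{eq:EGA}), for large $k$ the matrices $s^kd$ extend to matrices over
$H^0(X,\A\otimes L_0^k)$ whose consecutive products vanish. They define a
complex $P$ in $\V$ with $P^j=(\A\otimes L_0^{kj})^{r_j}$ and $P_{|U}\cong N'$.

It remains to correct the support of $P$. Write
$X-Z=X_{t_1}\cup\dots\cup X_{t_l}$ for sections $t_j$ of line bundles $L_j$.
The complex $N$ is contractible on the affine scheme $U\cap X_{t_j}$. So $1_N$
vanishes there as a section of the quasi-coherent sheaf of homotopy classes of
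endomorphisms of $N$. As $U$ is affine, $t_j^k:N\otimes L_j^{-k}\to N$ is
null-homotopic for large $k$. Let $K_j$ be the cone of $t_j^k:L_j^{-k}\to O_X$.
Then $N$ is a summand of $N\otimes K_j$ for each $j$. Hence it is a summand of
$N\otimes K_1\otimes\dots\otimes K_l$, and so of the restriction of
$P\otimes K_1\otimes\dots\otimes K_l$. The last complex lies in $\C_Z(\V)$,
because $K_j$ is contractible on $X_{t_j}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:emb}]
Cover $Z\cap U$ by $r$ affine sets $X_s\subset U$, and use induction on $r$.
For $r=0$ both sides are contractible. Otherwise, let $X_s$ be one of these
sets and put $Z'=Z-X_s$. Then $Z'-U=Z-U$, and $Z'\cap U$ is covered by the
other $r-1$ sets. Theorem \ref{thm:fib} and lemma \ref{lem:aff}, applied on $X$
and on $U$, show that both rows of
$$\begin{array}{ccccc}
GW(\C_{Z'}(\V)/\C_{Z-U}(\V))&\to&GW(\C_Z(\V)/\C_{Z-U}(\V))&\to&GW(\A_{X_s}\on Z)\\
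\downarrow&&\downarrow&&\|\\
GW(\A_U\on Z')&\to&GW(\A_U\on Z)&\to&GW(\A_{X_s}\on Z)
\end{array}$$
are homotopy fibrations of spaces. The cofibres of the two left horizontal maps
embed in the same base, so the map between them is an embedding. The left
vertical map is an embedding by induction. Thus the cofibre of the middle
vertical map is an extension of two spectra concentrated in degree $0$.
\end{proof}

\subsection{Corollary}\label{cor:loc}
{\it For $U=X-Z$, there is a homotopy fibration of spaces
$$GW(\A_X\on Z)\to GW(\A_X)\to GW(\A_U).$$
For an open $V\supset Z$, the map $GW(\A_X\on Z)\to GW(\A_V\on Z)$ is an
embedding.}

\begin{proof}
Apply theorem \ref{thm:fib} to $\C_\emptyset(X)\subset\C_Z(X)\subset\C_X(X)$.
The base embeds in $GW(\A_U)$, by theorem \ref{thm:emb}. The second claim is
theorem \ref{thm:emb} for $Z$ and $V$, since $Z-V=\emptyset$.
\end{proof}

\section{Extension to negative Grothendieck-Witt groups}\label{sec:neg}

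In this section we deloop the spaces of \S\ref{sec:loc} and prove the theorems
of the introduction.

\subsection{Cone and suspension}
Let $\Gamma$ be the ring of integer $\N\times\N$ matrices with finitely many
non-zero entries in each row and each column. Let $\eps\in\Gamma$ be the matrix
unit at $(0,0)$. Then $\eps\Gamma\eps=\Z$, and $\Gamma\eps\Gamma$ is the ideal
of finite matrices. Put $\Sigma=\Gamma/\Gamma\eps\Gamma$. Both rings are
torsion free and have transposition as involution. We write
$\Gamma\A=\Gamma\otimes_\Z\A$ and $\Sigma\A=\Sigma\otimes_\Z\A$. Since $\eps$
is a symmetric idempotent, we have form functors
$$\Vect(\A)\stackrel{\iota}{\longrightarrow}\Vect(\Gamma\A)
\stackrel{\rho}{\longrightarrow}\Vect(\Sigma\A),\qquad
\iota P=\Gamma\eps\otimes_\Z P,\quad\rho E=\Sigma\otimes_\Gamma E,$$
with $\rho\iota=0$. We have $\Hom(\iota P,E)=\Hom(P,\eps E)$ and
$\eps\iota P=P$, so $\iota$ is fully faithful. It preserves and detects
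acyclicity, as $\Gamma\eps$ is a non-zero free abelian group.

\subsection{Theorem}\label{thm:deloop}
{\it The sequence
$GW(\A\on Z)\to GW(\Gamma\A\on Z)\to GW(\Sigma\A\on Z)$
is a homotopy fibration of spaces with contractible middle term. So there is a
natural equivalence $GW(\A\on Z)\simeq\Omega\,GW(\Sigma\A\on Z)$.}
\medskip

For $\Lambda=\Gamma,\Sigma$, let $\V_\Lambda\subset\Vect(\Lambda\A)$ be the
ample subcategory of direct summands of the bundles $\Lambda\otimes_\Z P$ with
$P\in\Vect(\A)$. Note that $\V_\Gamma$ contains the image of $\iota$. Let
$\K\subset\C_X(\V_\Gamma)$ consist of the complexes $E$ for which $\rho E$ is
acyclic.

\subsection{Lemma}\label{lem:rho}
{\it The map $GW(\C_X(\V_\Gamma)/\K)\to GW(\Sigma\A)$ is an embedding.}

\begin{proof}
By theorem \ref{thm:emb} for $\V_\Sigma$ and $U=Z=X$, it suffices to check the
hypotheses of proposition \ref{prop:frac} for
$\rho:\C_X(\V_\Gamma)\to\C_X(\V_\Sigma)$. First, $\rho:\V_\Gamma\to\V_\Sigma$
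has the following property.
\begin{itemize}
\item[$(*)$] The functor $\rho$ is full. If $\rho g=0$, then $gu=0$ for an
endomorphism $u$ with $\rho u=1$.
\end{itemize}
Indeed, $\Hom(\Lambda\otimes P,\Lambda\otimes Q)=\Lambda\otimes\Hom(P,Q)$,
since $\Lambda$ is flat and $X$ is quasi-compact and quasi-separated. So $\rho$
is full on these bundles. If $\rho g=0$, the coefficients of $g$ are finite
matrices, and we take for $u$ right multiplication by
$\operatorname{diag}(0,\dots,0,1,1,\dots)$ with enough zeros. Property $(*)$
passes to summands, by composing with inclusions and projections. It passes to
$S_m\V_\Gamma\to S_m\V_\Sigma$ as well: the filtrations split, maps are
triangular matrices, and $u$ can be taken diagonal.

Now let $P$ and $Q$ be bounded complexes over $S_m\V_\Gamma$. Let
$f:\rho P\to\rho Q$ be a chain map, and $h:P\to Q$ a chain map with $\rho h=0$.
By descending induction on $j$, choose lifts
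$$\delta^j:P^j\to P^{j+1},\qquad t^j:P^j\to P^j,\qquad g^j:P^j\to Q^j$$
of $\rho d$, of $1$, and of $f^j$. The four maps
$$\delta^{j+1}\delta^j,\qquad t^{j+1}\delta^j-dt^j,\qquad
g^{j+1}\delta^j-dg^j,\qquad h^jt^j$$
have source $P^j$ and are killed by $\rho$. Apply $(*)$ to the map with these
four components, and replace $\delta^j,t^j,g^j$ by $\delta^ju,t^ju,g^ju$. Then
all four vanish. We obtain a denominator $t:(P,\delta)\to P$ with $\rho t=1$
and $ht=0$, and a lift $g:(P,\delta)\to Q$ of $f$. This proves (F1) and (F2).

Finally, a bounded complex in $\V_\Sigma$ is a summand of one with terms
$\rho P^j$, by adding a complex with zero differential. The same induction,
for $\delta$ alone, lifts the latter to $\V_\Gamma$.
\end{proof}

\subsection{Lemma}\label{lem:iota}
{\it The functor $\iota$ induces an equivalence $GW(\A)\simeq GW(\K,\quis)$.}

\begin{proof}
By lemma \ref{lem:res}, it suffices to find a quasi-isomorphism $\iota P\to E$
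for each $E\in\K$. Suppose that $E$ vanishes in degrees $<a$ and is exact in
degrees $>m$, where $m\geq a$. Its cycles $\cyc^m$ form a vector bundle. On an
affine open subset, $E$ is the sum of a contractible complex and
$\dots\to E^{m-1}\to\cyc^m$. So the $m$-th cohomology sheaf $G$ of $E$ is of
finite type, and $\Sigma\otimes_\Gamma G=0$. This means $G=\Gamma\eps G$, so
$G$ is generated by the image of $\eps\cyc^m$.

Cover $X$ by finitely many affine $X_s$. On each, choose finitely many sections
of $\eps\cyc^m$ which generate $G$, and extend them to $X$ by (\ref{eq:EGA}).
This gives $Q\in\Vect(\A)$ and a map $\iota Q\to\cyc^m$ which is onto $G$. If
$m=a$, then $G=\cyc^a$ is locally a summand of $\iota Q$. In that case
$\eps\cyc^a$ is a vector bundle with $\iota(\eps\cyc^a)\cong\cyc^a$, and we
take $Q=\eps\cyc^a$ instead.

The cone of $\iota Q[-m]\to E$ lies in $\K$. If $m>a$, it vanishes in degrees
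$<a$ and is exact in degrees $>m-1$. If $m=a$, it is acyclic. After finitely
many steps we reach an acyclic complex which contains $E$ as a degree-wise
split subcomplex, with quotient having its terms in the image of $\iota$. Since
$\iota$ is fully faithful, this complex is the cone of a map $\iota P\to E$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:deloop}]
A bijection $\N\cong\N\times\N$ makes $\tau(a)=\operatorname{diag}(a,a,\dots)$
an endomorphism of the ring with involution $\Gamma$. The matrices
$\operatorname{diag}(a,\tau(a))$ and $\tau(a)$ differ by a bijection of index
sets which does not depend on $a$. So base change along $\tau$ is a form
functor with $1\perp\tau\cong\tau$. It preserves supports and $\V_\Gamma$.
Hence the identity is zero on the homotopy groups of $GW(\Gamma\A\on Z)$ and of
$GW(\C_X(\V_\Gamma),\quis)$, and these spaces are contractible.

Apply theorem \ref{thm:fib} to
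$\C_\emptyset(\V_\Gamma)\subset\K\subset\C_X(\V_\Gamma)$. By lemmas
\ref{lem:rho} and \ref{lem:iota}, we get a homotopy fibration of spaces
$$GW(\A)\to GW(\C_X(\V_\Gamma),\quis)\to GW(\Sigma\A).$$
Its middle term maps to $GW(\Gamma\A)$, and both are contractible. This proves
the theorem for $Z=X$. In general, corollary \ref{cor:loc} identifies
$GW(\A\on Z)\to\Omega\,GW(\Sigma\A\on Z)$ with the map on homotopy fibres
induced by the equivalences just obtained for $X$ and for $X-Z$.
\end{proof}

\subsection{Definition}\label{dfn:spectrum}
As in \cite[\S10]{S2}, the spectrum $\GW^n(\A\on Z,L)$ consists of the spaces
$GW^n(\Sigma^k\A\on Z,L)$, $k\geq0$, with the equivalences of theorem
\ref{thm:deloop} as structure maps. By proposition \ref{prop:GW}, we have
$\pi_i\GW^0(O_X,O_X)=GW_i(X)$ for $i\geq0$. For $i<0$, this equation is the
definition of $GW_i(X)$.

\begin{proof}[Proof of theorems \ref{thm:Loc} and \ref{thm:Exc}]
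Apply corollary \ref{cor:loc} to the algebras $\Sigma^k\A$. The sequence of
$\Omega$-spectra in theorem \ref{thm:Loc} is then a homotopy fibration at every
level. The map in theorem \ref{thm:Exc} is an embedding at every level. Its
$k$-th level is obtained by looping its $(k+1)$-st level, and looping an
embedding gives an equivalence.
\end{proof}

\subsection{Corollary \rm (Mayer-Vietoris for open covers)}\label{cor:MV}
{\it If $X=U\cup V$ with $U$ and $V$ quasi-compact and open, the following
square of spectra is homotopy cartesian:
$$\begin{array}{ccc}
\GW^n(\A_X,L)&\longrightarrow&\GW^n(\A_U,L)\\
\downarrow&&\downarrow\\
\GW^n(\A_V,L)&\longrightarrow&\GW^n(\A_{U\cap V},L).
\end{array}$$}

\begin{proof}
Put $Z=X-U=V-(U\cap V)$. By theorem \ref{thm:Loc}, the map on horizontal
homotopy fibres is $\GW^n(\A_X\on Z,L)\to\GW^n(\A_V\on Z,L)$. It is an
equivalence by theorem \ref{thm:Exc}.
\end{proof}

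Theorem \ref{thm:MV} is the long exact sequence of this square for $\A=L=O_X$
and $n=0$.

\end{document}
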